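\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Limits of the quantum to classical principle]{Limits of the quantum to classical principle for generalized flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gromov-Witten invariants. Flag varieties. Cominuscule varieties. Littlewood-Richardson coefficients.}

\begin{abstract}
We show that the quantum to classical principle holds for $G/P$ in every degree if and only if $P$ is cominuscule, even if nonnegative sums of classical intersection numbers are allowed. We also show that the degree one invariants of Grassmannians of three-planes are not Littlewood-Richardson coefficients of a fixed $GL_N$ under any affine change of variables.
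\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply-connected complex simple Lie group, let $B$ be a Borel subgroup, and let $X=G/P$ with $B\subset P\subsetneq G$. The small quantum cohomology of $X$ is governed by the three-pointed genus zero Gromov-Witten invariants $\langle\sigma^u,\sigma^v,\sigma^w\rangle_d$ of the Schubert classes. These numbers count rational curves, and finding a positive formula for them is a central problem of Schubert calculus.

Leung and Li \cite{LL} proved identities that turn many of these invariants into classical intersection numbers. They suggested that this ``quantum to classical'' principle could reduce the quantum positivity problem to the classical one. The suggestion has gained force, because the classical problem in type $A$ has now been solved in several senses, by Spink and Tewari \cite{ST}, Lam \cite{Lam}, and Hodges and Yin \cite{HY}. In this article we determine the flag varieties for which the principle holds in all degrees.

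We first make the principle precise. A \emph{classical datum} $D=(Q;S_1,S_2,S_3)$ consists of a parabolic subgroup $Q\supset B$, possibly $G$, and three $Q$-stable Schubert varieties $S_i\subset X$. Each $S_i$ defines a correspondence
$$X\xleftarrow{\ p_i\ }G\times^QS_i\xrightarrow{\ q_i\ }G/Q,$$
and every irreducible $G$-stable correspondence between $X$ and $G/Q$ has this form. Put
$$\langle\sigma^u,\sigma^v,\sigma^w\rangle_D=\int_{G/Q}q_{1*}p_1^*\sigma^u\cup q_{2*}p_2^*\sigma^v\cup q_{3*}p_3^*\sigma^w.$$
The model is the kernel-span construction of Buch, Kresch and Tamvakis \cite{BKT1}, where $X=Gr(k,n)$ and $G/Q=F\ell_{k-d,k+d;n}$. We call a degree $d$ \emph{classical} if there are finitely many data $D_j$ and real numbers $a_j\geq0$ such that
\begin{equation}\label{principle}
\langle\sigma^u,\sigma^v,\sigma^w\rangle_d=\sum_ja_j\langle\sigma^u,\sigma^v,\sigma^w\rangle_{D_j}\qquad\mbox{for all }u,v,w.
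\end{equation}
Recall that $P$ is \emph{cominuscule} if its unipotent radical is abelian. Our main result is the following.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item $P$ is cominuscule.
\item For each degree $d$ whose invariants are not all zero, there is one classical datum $D$ with $\langle\cdot,\cdot,\cdot\rangle_d=\langle\cdot,\cdot,\cdot\rangle_D$.
\item Every degree of $G/P$ is classical.
\end{enumerate}
If $P$ is not cominuscule, then \eqref{principle} already fails in the degree of a curve attached to a long root.
\end{thm}

The implication (1)$\Rightarrow$(2) is due to Buch, Kresch and Tamvakis \cite{BKT1} and to Chaput, Manivel and Perrin \cite{CMP}; see also \cite{BM}. What is new is (3)$\Rightarrow$(1). Outside the cominuscule case, the principle has been established for particular degrees or particular insertions, for instance by Coskun \cite{Cos}, Leung and Li \cite{LL}, and Li and Mihalcea \cite{LM}. For non-maximal isotropic Grassmannians, Buch, Kresch and Tamvakis \cite{BKT2} use auxiliary varieties that are not homogeneous. Theorem \ref{main} shows that these cannot be replaced by flag varieties of $G$. It also shows that the uniform reduction in \cite[Theorem 1.2]{LL}, where one insertion is a Grassmannian permutation, does not extend to permutations with two descents (Corollary \ref{twodescents}).

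For Grassmannians of type $A$ one may ask for more, namely that the two-step flag variety be replaced by a Grassmannian, possibly of a much larger group. Quantum Littlewood-Richardson coefficients would then be ordinary ones. For a triple $\Lambda$ of dominant weights of $GL_N$, write
$$c(\Lambda)=\dim(V_{\Lambda_1}\otimes V_{\Lambda_2}\otimes V_{\Lambda_3})^{GL_N}.$$
For partitions $\lambda,\mu,\nu$ in a $3\times k$ rectangle, let $I(k,\lambda,\mu,\nu)$ be the corresponding degree one invariant of $Gr(3,k+3)$.

\begin{thm}\label{LR}
There are no integer $N$ and affine-linear map $\Lambda$ such that, whenever $I(k,\lambda,\mu,\nu)\neq0$, the value $\Lambda(k,\lambda,\mu,\nu)$ is a triple of dominant weights of $GL_N$ and
$$I(k,\lambda,\mu,\nu)=c\big(\Lambda(k,\lambda,\mu,\nu)\big).$$
\end{thm}

These theorems do not give a positive rule for the quantum invariants. Nor do they exclude every conceivable reduction. Theorem \ref{main} concerns data that depend on $d$ but not on $u,v,w$, and flag varieties of the same group $G$. We do not know whether a useful general reduction to multi-step flag varieties of larger groups exists.

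The proof of Theorem \ref{main} is geometric. The invariants of degree $d$ are the coefficients of the class of a $G$-stable variety $Z\subset X^3$, and \eqref{principle} writes this class in terms of other $G$-stable varieties. For a suitable $d$, the relevant terms are fibred in torus-stable curves, and their Duistermaat-Heckman measures satisfy relations up to second order. These relations force one term to coincide with $Z$, possibly after projection to a smaller flag variety. A computation of conormal spaces then gives a contradiction. Theorem \ref{LR} comes from the structure of isotropic Schur roots of quivers.

\section{Proofs of theorems}

Notation is set up in section \ref{notation}, and Theorem \ref{main} is proved in section \ref{proofmain}. Section \ref{applications} applies it to the quantum cohomology of $G/B$, and section \ref{proofLR} proves Theorem \ref{LR}.

\subsection{Notations}\label{notation}

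Fix a maximal torus $T\subset B$. Let $R\supset R^+\supset\Delta=\{\alpha_1,\ldots,\alpha_n\}$ be the roots, positive roots and simple roots, numbered as in Bourbaki. Let $\chi_i$ be the fundamental weights, $\theta$ the highest root and $W$ the Weyl group. We fix a $W$-invariant inner product $(\cdot,\cdot)$ on the real span $\mathfrak h^*_{\mathbb R}$ of $R$. In simply-laced types all roots are called long. For $J\subset\Delta$, we write $R_J$ and $W_J$ for the corresponding root system and Weyl group.

Let $\Delta_P$ be the set of simple roots of the Levi subgroup of $P$. We call the other simple roots \emph{marked}. The roots of the nilradical $\mathfrak u$ of $\mathfrak p$ form the set $R(\mathfrak u)=R^+\setminus R_{\Delta_P}$. For a minimal coset representative $w\in W^P$, put $X_w=\overline{BwP/P}$, $X^w=\overline{B^-wP/P}$ and $\sigma^w=[X^w]$. Homology and Chow groups have real coefficients. A nonzero effective cycle on a projective variety has nonzero homology class. Hence, by Kleiman's transversality theorem, a Schubert class has nonzero cap product with a subvariety exactly when a general translate of the Schubert variety meets that subvariety.

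A dominant weight $\chi$ orthogonal to $\Delta_P$ defines a nef line bundle $L_\chi$ on $X$. We call $w\chi$ the \emph{moment} of the $T$-fixed point $wP$. If $L_\chi$ is ample, the moment determines the point, and the root subgroup $U_\alpha$ fixes $wP$ if and only if $(w\chi,\alpha)\geq0$.

An irreducible $T$-stable curve $C'\subset X$ is a smooth rational curve. It contains exactly two $T$-fixed points, its \emph{endpoints}, and is determined by them \cite{FW}. We denote by $\nu_{C'}$ the uniform measure of total mass $\deg L_\chi|_{C'}$ on the segment joining the moments of the endpoints.

Finally, a \emph{tripod} in a product of three flag varieties of $G$ is a subset
$$G\cdot(S_1\times S_2\times S_3),$$
where the $S_i$ are $B$-stable Schubert varieties. Tripods are closed and irreducible. The image of a tripod under a product of three equivariant projections is again a tripod.

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

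We have recalled that (1) implies (2), and (2) clearly implies (3). Assume from now on that $P$ is not cominuscule. We choose a degree in section \ref{rootcurve} and derive the numerical constraints in section \ref{moments}. Section \ref{conclusion} shows that this degree is not classical.

\subsubsection{Triples of points on a root curve}\label{rootcurve}

Call a connected subset $J\subset\Delta$ \emph{admissible} if it contains a long root and the highest root of $R_J$ is a sum of two elements of $R(\mathfrak u)$. The set $\Delta$ is admissible, because the nonzero $B$-stable subspace $[\mathfrak u,\mathfrak u]$ of $\g$ contains $\g_\theta$.

Fix a minimal admissible $J$, and let $\beta$ be the highest root of $R_J$. It is a long root of $R$. Let $G_\beta$ be the corresponding subgroup $SL_2$, and put
$$x=P/P,\qquad y=s_\beta P/P,\qquad C=G_\beta\cdot x\cong\mathbb P^1,\qquad d=[C].$$
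Let $O=G\cdot(x,y)\subset X^2$. The stabilizer $H$ of $(x,y)$ contains $T$. It is connected, being an intersection of two parabolic subgroups. Let $z=(x_1,x_2,x_3)$ be a triple of distinct points of $C$, and set $Z=\overline{G\cdot z}\subset X^3$. This variety does not depend on the choice of $z$.

\begin{lemma}\label{GWclass}
We have $\dim Z=\dim O+1$, and $\mathrm{ev}_*[\overline{\mathcal M}_{0,3}(X,d)]$ is a positive multiple of $[Z]$.
\end{lemma}

\begin{proof}
Since $\beta$ is long, $\g$ is a direct sum of $T$-stable irreducible $G_\beta$-modules $M$, of which one is $\operatorname{Lie}G_\beta$ and the others have dimension one or two. Moreover $\mathfrak p=\bigoplus(M\cap\mathfrak p)$. So $T_X|_C$ is the sum of the homogeneous bundles with fibres $M/(M\cap\mathfrak p)$. The module $\operatorname{Lie}G_\beta$ gives $\mathcal O(2)$. Any other $M$ gives $0$, $M\otimes\mathcal O$ or $\mathcal O(1)$. In each case $M$ maps onto the space of global sections.

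Hence the $G$-orbit of the inclusion $C\to X$ is open in the space of maps $\mathbb P^1\to X$ of degree $d$. It is dense in $\overline{\mathcal M}_{0,3}(X,d)$, which is irreducible \cite{Th}. On $H^0(C,T_X|_C)$, evaluation at three points is injective, and evaluation at two points has a one-dimensional kernel. Therefore $\dim Z=\dim\overline{\mathcal M}_{0,3}(X,d)=\dim O+1$.
\end{proof}

\begin{lemma}\label{nottripod}
The variety $Z$ is not a tripod.
\end{lemma}

\begin{proof}
Suppose that it is. Then there is a Borel subgroup $B'$ with $B'x_1\times B'x_2\times B'x_3\subset Z$. As $G\cdot z$ is open in $Z$, we get $\bigoplus_i\mathfrak b'\cdot x_i\subset\g\cdot z$.

Use the Killing form to identify $T^*_{x_i}X$ with the nilradical $\mathfrak u_i$ of the stabilizer of $x_i$. A triple $\xi_i\in\mathfrak u_i$ with $\xi_1+\xi_2+\xi_3=0$ annihilates $\g\cdot z$. Thus each $\xi_i$ is orthogonal to $\mathfrak b'$, which means that it lies in the nilradical $\mathfrak n'$ of $\mathfrak b'$.

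Write $\beta=\alpha+\gamma$ with $\alpha,\gamma\in R(\mathfrak u)$. Then $M=\g_\alpha\oplus\g_{-\gamma}$ is a standard $G_\beta$-module with highest weight line $\g_\alpha$. Choose $g_i\in G_\beta$ with $x_i=g_ix$. The lines $g_i\g_\alpha\subset M\cap\mathfrak u_i$ are three distinct lines in a plane, so they contain nonzero vectors with sum zero. It follows that $M\subset\mathfrak n'$. Exchanging $\alpha$ and $\gamma$ gives $\g_\gamma\oplus\g_{-\alpha}\subset\mathfrak n'$. Then the nilpotent Lie algebra $\mathfrak n'$ contains both $\g_\alpha$ and $\g_{-\alpha}$, which is impossible.
\end{proof}

Neither lemma uses the minimality of $J$.

\subsubsection{Moments of invariant cycles}\label{moments}

Lemma \ref{nottripod} compares varieties, whereas \eqref{principle} only compares homology classes. The next two lemmas bridge this gap.

\begin{lemma}\label{images}
Let $Y$ and $Y_i$ be irreducible subvarieties of a projective variety, with $[Y]=\sum a_i[Y_i]$ and $a_i>0$. For any morphism $\pi$ from the ambient variety to a projective variety, we have $\dim\pi(Y_i)\leq\dim\pi(Y)$.
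\end{lemma}

\begin{proof}
Let $h$ be a very ample class on the target. For any subvariety $Y'$, the class $\pi^*h^k\cap[Y']$ is effective, and it is nonzero exactly when $k\leq\dim\pi(Y')$.
\end{proof}

Now suppose that
\begin{equation}\label{decomposition}
[Z]=\sum_ia_i[Y_i],\qquad a_i>0,
\end{equation}
where the $Y_i\subset X^3$ are irreducible $G$-stable varieties of dimension $\dim Z$. Let $\pr:X^3\to X^2$ forget the last factor, and let $K$ be the set of indices $i$ with $\pr(Y_i)=\overline O$.

For $i\in K$, the part of $Y_i$ over $O$ is $G\times^HC_i$, where $C_i\subset X$ is the fibre over $(x,y)$. By Lemma \ref{GWclass} and the connectedness of $H$, the fibre $C_i$ is an irreducible $H$-stable curve. In the same way, the fibre of $Z$ is an irreducible curve, and so equals $C$. In particular $C_i=C$ implies $Y_i=Z$.

\begin{lemma}\label{momentlemma}
Fix a nef $L_\chi$, and put $\nu=\nu_C$ and $\nu'=\sum_{i\in K}a_i\nu_{C_i}$. Then $\nu$ and $\nu'$ have the same mass. If this mass is positive, they have the same barycentre $\zeta_0$, and there is a real number $t$ such that
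\begin{equation}\label{second}
\int(\zeta-\zeta_0,\xi)^2\,d\nu'(\zeta)-\int(\zeta-\zeta_0,\xi)^2\,d\nu(\zeta)=t\,(\xi,\xi)
\qquad\mbox{for all }\xi\in\mathfrak h_{\mathbb R}^*.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\pr(Y_i)\subset\overline O$ for every $i$. Write $\pr(Y_i)=G\cdot(\{x\}\times X_v)$ and $\overline O=G\cdot(\{x\}\times X_{v_0})$, with $X_v$ and $X_{v_0}$ stable under $P$. The class $[\mathrm{pt}]\otimes\sigma^v\otimes1$ has nonzero cap product with $[Y_i]$, and effective cap product with every $[Y_j]$. So it has nonzero cap product with $[Z]$. Thus a general translate of $X^v$ meets $X_{v_0}$, and $v\leq v_0$.

For $Y$ equal to $Z$ or to any $Y_i$, we may therefore form
$$\eta_k(Y)=\pr_*\big(c_1(L_\chi)^{k+1}\cap[Y]\big)\in A_*(\overline O),$$
where $L_\chi$ is pulled back from the third factor.

The first projection $X^2=G\times^PX\to X$ is trivialized over each Schubert cell by a section of $G\to X$. Taking Schubert cells in the fibre gives a cell decomposition of $X^2$ in which $\overline O$ is a union of cells. Hence $A_*(\overline O)\to H_*(X^2)$ is injective \cite[Examples 1.9.1 and 19.1.11]{Fu}. So \eqref{decomposition} gives $\eta_k(Z)=\sum a_i\eta_k(Y_i)$ in $A_*(\overline O)$.

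Restrict this identity to $O$, which removes the terms with $i\notin K$. Then pull it back along the smooth map $G/T\to O$. Since $G/T\to G/B$ is an affine bundle, we have
$$A^*(G/T)=\Sym(\mathfrak h^*_{\mathbb R})/\mathcal I,$$
where $\mathcal I$ is generated by the $W$-invariants of positive degree. The variety $Y_i$ pulls back to $G\times^TC_i$. Thus $\eta_k(Y_i)$ becomes the class modulo $\mathcal I$ of the $T$-equivariant integral of $c_1(L_\chi)^{k+1}$ over $C_i$.

Let $\zeta_1,\zeta_2$ be the moments of the endpoints of $C_i$. Write $\zeta_1-\zeta_2=e\gamma$, where $\gamma$ is the root of the curve and $e=\deg L_\chi|_{C_i}$. By localization, and up to a sign depending only on $k$, the integral is
$$\frac{\zeta_1^{k+1}-\zeta_2^{k+1}}{\gamma}=(k+1)\int\zeta^k\,d\nu_{C_i}(\zeta).$$
The same holds for $C$. Hence $\int\zeta^kd\nu'\equiv\int\zeta^kd\nu$ modulo $\mathcal I$. As $G$ is simple, $\mathcal I$ vanishes in degrees $0$ and $1$, and is spanned in degree $2$ by the invariant quadratic form. The cases $k=0,1,2$ give the lemma.
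\end{proof}

Taking $L_\chi$ ample shows in particular that $K\neq\emptyset$.

\begin{lemma}\label{diagrams}
If $J=\Delta$, then either every simple root not orthogonal to $\theta$ is marked, or $G$ has type $G_2$ and only the short simple root is marked.
\end{lemma}

\begin{proof}
A connected subdiagram containing a long root is admissible exactly when the coefficients of the marked roots in its highest root add up to at least two.

In type $A$, minimality forces both end nodes to be marked. In the other types there is one simple root not orthogonal to $\theta$. Suppose that it is unmarked and that $G$ is not of type $G_2$. We exhibit a proper admissible subdiagram.

In types $B_n$ ($n\geq3$) and $C_n$, remove $\alpha_1$. In types $D$ and $E$ with at least two marked nodes, take the path joining two of them. In types $D$ and $E$ with one marked node that is not an end node, take the smallest subdiagram of type $D$ in which this node has coefficient two. The remaining simply-laced cases are $\alpha_2$ in $E_7$ or $E_8$, where we take $E_6$, and $\alpha_1$ in $E_8$, where we take $E_7$. In type $F_4$, take $B_3$ if $\alpha_2$ is marked and $C_3$ otherwise.
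\end{proof}

\subsubsection{Proof of Theorem \ref{main}}\label{conclusion}

For a classical datum $D$, the form $\langle\cdot,\cdot,\cdot\rangle_D$ is integration over the push-forward of $[G\times^Q(S_1\times S_2\times S_3)]$ to $X^3$. This push-forward is zero or a positive multiple of the class of a tripod. By Lemma \ref{GWclass} and the K\"unneth formula, the theorem follows from the next proposition.

\begin{prop}\label{key}
The class $[Z]$ is not a nonnegative linear combination of classes of tripods.
\end{prop}

\begin{proof}
By positivity, only tripods of dimension $\dim Z$ can occur. So suppose that \eqref{decomposition} holds with every $Y_i$ a tripod. By Lemma \ref{nottripod}, it is enough to find $i\in K$ with $C_i=C$, or to do the same after projecting to another non-cominuscule flag variety. Lemma \ref{diagrams} leaves four cases.

\smallskip
\emph{Case 1: $J\neq\Delta$.} If $\alpha_j\notin J$ is marked, then $L_{\chi_j}$ has degree zero on $C$. By the equality of masses, it has degree zero on every $C_i$.

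Now take $L_\chi$ ample, and let $\zeta$ be the moment of an endpoint of some $C_i$. We claim that $\zeta\in W_J\chi$. The unipotent group $U$ with roots $R^+\setminus R_J$ lies in $B$ and is normalized by $W_J$, so it lies in $H$. The $U$-orbit of the endpoint is therefore contained in $C_i$. Hence at most one root of $R^+\setminus R_J$ pairs negatively with $\zeta$.

Translating $C_i$ by an element of $W_J$ preserves its degree and its stability under $U$. To prove the claim, we may thus assume that $\zeta$ is dominant for $R_J$. If no positive root pairs negatively with $\zeta$, then $\zeta=\chi$. Otherwise exactly one does, and then $\zeta=s_j\chi$ for a marked root $\alpha_j\notin J$. In that case the curve is the closure of $U_{\alpha_j}s_jP/P$, on which $L_{\chi_j}$ has degree one. This was excluded above, so the claim holds.

It follows that $\nu$ and $\nu'$ are supported in the affine subspace $\chi+\mathbb RJ$. Taking a nonzero $\xi$ orthogonal to $J$ in \eqref{second} gives $t=0$. Now take any $\xi$ orthogonal to $\beta$. The second integral in \eqref{second} vanishes, and so the first does too. Thus $\nu'$ is supported on the line through $\chi$ and $s_\beta\chi$. All moments lie on a sphere, which meets this line only in these two points. Therefore $C_i=C$ for every $i\in K$.

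\smallskip
\emph{Case 2: $J=\Delta$, every simple root not orthogonal to $\theta$ is marked, and $G\neq SL_3$.} Here $\beta=\theta$ and $G$ has rank at least two. There is a projection $\pi:X\to X'$, where $X'$ is the orbit of $\g_\theta$ in $\mathbb P(\g)$. The parabolic subgroup of $X'$ is not cominuscule. Let $x',y',C',O',H',Z'$ be the objects attached to $X'$ and $\theta$ in section \ref{rootcurve}. Then $H'$ is the reductive group with maximal torus $T$ whose roots are those orthogonal to $\theta$. We use $\chi=\theta$, so that the moments are the long roots.

For $i\in K$, the image of $Y_i$ in $(X')^3$ dominates $O'$. By Lemmas \ref{images} and \ref{GWclass}, it has dimension at most $\dim O'+1$. Its fibre over $(x',y')$ is thus $H'$-stable of dimension at most one. So $\pi(C_i)$ is a point or an $H'$-stable curve.

Suppose that such a curve has an endpoint with moment $\pm\theta$. That endpoint is fixed by $H'$. A connected reductive group acting on $\mathbb P^1$ with a fixed point acts through a torus, so the other endpoint is fixed as well. Its moment is then a long root orthogonal to all roots of $H'$. The only such roots are $\pm\theta$. Indeed, outside type $A$ the roots of $H'$ span $\theta^\perp$, and in type $A_n$ with $n\geq3$ the assertion is immediate in coordinates. Hence the curve is $C'$.

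Assume that no $\pi(C_i)$ equals $C'$. Then $|\langle\zeta,\theta^\vee\rangle|\leq1$ on the support of $\nu'$. The measure $\nu$ is uniform on $[-\theta,\theta]$, so $\zeta_0=0$ and $\langle\zeta,\theta^\vee\rangle^2$ has mean $4/3$ for $\nu$. Taking $\xi=\theta$ in \eqref{second} gives $t<0$. Taking a nonzero $\xi$ orthogonal to $\theta$ gives $t\geq0$, a contradiction.

So $\pi(C_i)=C'$ for some $i$. Then $Z'$ is the image of the tripod $Y_i$, contrary to Lemma \ref{nottripod} for $X'$.

\smallskip
\emph{Case 3: $X$ is the variety of point-line flags in $\mathbb P^2$.} We have $x=(\langle e_1\rangle,\langle e_1,e_2\rangle)$ and $y=(\langle e_3\rangle,\langle e_3,e_2\rangle)$. The image of $Z$ in $(\mathbb P^2)^3$ is the variety of collinear triples, of dimension five. By Lemma \ref{images}, for $i\in K$ the image of $Y_i$ has a fibre of dimension at most one over $(\langle e_1\rangle,\langle e_3\rangle)$. The stabilizer of these two points is transitive on the complement of the line joining them. So the point of each flag in $C_i$ lies on $\langle e_1,e_3\rangle$. Dually, the line of each such flag contains $\langle e_2\rangle$. These two conditions define $C$, and hence $C_i=C$.

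\smallskip
\emph{Case 4: $G$ has type $G_2$ and only the short simple root $\alpha_1$ is marked.} Take $\chi=\chi_1$, so that the moments are the six short roots. Measure angles from $\alpha_1$. The moments of $x$ and $y$ are at $\pm60^\circ$, and the roots of $H$ are at $0^\circ$ and $\pm30^\circ$. Each short root at $\pm120^\circ$ or $180^\circ$ pairs negatively with at least two roots of $H$. The corresponding point therefore lies on no $H$-stable curve.

So the endpoints of the $C_i$ have moments among $\chi$, $s_\theta\chi$ and $\alpha_1$. The function $(\cdot,\alpha_1)$ takes the same value at the first two and a larger value at the third. Equality of barycentres forces $C_i=C$ for every $i\in K$.
\end{proof}

\begin{remark}
Theorem \ref{main} is a statement about the pair $(G,P)$. For instance, $\mathbb P^{2n-1}$ with $n\geq2$ satisfies the principle for $SL_{2n}$, but not for $Sp_{2n}$. If $G$ covers the identity component of $\operatorname{Aut}(X)$, the theorem says that the principle holds in all degrees exactly when $X$ is a Hermitian symmetric space.
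\end{remark}

\subsection{Applications}\label{applications}

We now pass to the setting of \cite{LL}, where the curves lie in $G/B$ and only one insertion comes from $G/P$. For $r\in W$, let $\partial_r$ be the divided difference operator. Thus $\partial_r\sigma^u=\sigma^{ur^{-1}}$ if $\ell(ur^{-1})=\ell(u)-\ell(r)$, and $\partial_r\sigma^u=0$ otherwise. It is the operator $q_*p^*$ of the correspondence $G\times^BX_r$.

Given a degree $\lambda$ of $G/B$, consider formulas
\begin{equation}\label{LLform}
\langle\sigma^u,\sigma^v,\sigma^w\rangle_\lambda=\sum_{r_1,r_2,r_3\in W}a_{r_1,r_2,r_3}\int_{G/B}\partial_{r_1}\sigma^u\cup\partial_{r_2}\sigma^v\cup\partial_{r_3}\sigma^w
\end{equation}
with $a_{r_1,r_2,r_3}\geq0$, required to hold for all $u\in W^P$ and $v,w\in W$. When $G/P$ is a Grassmannian of type $A$, the proof of \cite[Theorem 1.2]{LL} produces such a formula, with at most one term, for every $\lambda$.

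\begin{cor}\label{twodescents}
If $P$ is not cominuscule, then for some $\lambda$ there is no formula \eqref{LLform}. In type $A$, this applies as soon as $u$ is allowed descents in two given positions.
\end{cor}

\begin{proof}
Take $d$ and $Z$ as in section \ref{rootcurve}. The Peterson-Woodward comparison formula \cite{Wo} gives a lift $\lambda$ of $d$ and an element $w'\in W_{\Delta_P}$ such that
$$\langle\sigma^u,\sigma^v,\sigma^w\rangle_d=\langle\sigma^u,\sigma^v,\sigma^{ww'}\rangle_\lambda\qquad(u,v,w\in W^P).$$
Let $\widetilde Z$ be the image of $\overline{\mathcal M}_{0,3}(G/B,\lambda)$ in $X\times(G/B)^2$, and let $\pi$ be the projection to $X^3$. Then $\pi(\widetilde Z)\subset Z$.

Choose $u,v,w$ for which the displayed number is nonzero. This shows that the fundamental class of the moduli space pushes forward to a positive multiple of $[\widetilde Z]$. It also shows that $\pi(\widetilde Z)$ meets a general translate of $X^u\times X^v\times X^w$, which has codimension $\dim Z$. Hence $\pi(\widetilde Z)=Z$.

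A formula \eqref{LLform} would write $[\widetilde Z]$ as a positive combination of classes of tripods $\widetilde Y_i$. Lemma \ref{images} gives $\dim\pi(\widetilde Y_i)\leq\dim Z$. Intersect with $\dim\widetilde Z-\dim Z$ very ample divisors and apply $\pi_*$. This expresses a positive multiple of $[Z]$ as a nonnegative combination of the classes of the tripods $\pi(\widetilde Y_i)$, contrary to Proposition \ref{key}.
\end{proof}

\begin{example}
The proof identifies a non-classical degree in each case. For a two-step flag variety it is $(1,1)$. For a complete flag variety of type $A$, any degree $\alpha_i^\vee+\alpha_{i+1}^\vee$ will do. For $Sp_{2n}$ acting on $IG(k,2n)$ with $k<n$, it is the degree of a line. For an orthogonal Grassmannian $OG(k,m)$ with $2\leq k\leq(m-3)/2$, it is the degree of a conic.
\end{example}

\subsection{Proof of Theorem \ref{LR}}\label{proofLR}

We compare the piecewise linear functions that describe the growth of the two sides. If $F$ is a minimum of finitely many linear forms, its \emph{Newton polytope at $p$} is the convex hull of the forms attaining the minimum at $p$. This polytope depends only on the germ of $F$ at $p$, and sums of functions give Minkowski sums of polytopes.

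Let $E$ be the real vector space of tuples $p=(k,\lambda,\mu,\nu)\in\mathbb R^{10}$ with $|\lambda|+|\mu|+|\nu|=4k$. Put
$$p_0=\big(1,(1,1,1),(1,1,1),(1,0,0)\big),\qquad p_*=\big(9,(7,4,1),(7,4,1),(7,4,1)\big).$$
Then $p_*\in E$, and the nonzero values of $I$ occur on $p_0+E$.

\begin{lemma}\label{quantumgrowth}
There are an open convex cone $\mathcal C\subset E$ containing $p_*$ and a minimum $g$ of linear forms, positive on $\mathcal C$, such that
$$I(p_0+mp)=m\,g(p)+O(1)\qquad(m\to\infty)$$
for every integral $p\in\mathcal C$. The Newton polytope of $g$ at $p_*$ is a product of three triangles.
\end{lemma}

\begin{proof}
By the correspondence between quantum cohomology and fusion rings \cite{Wi}, \cite{Be}, the number $I(k,\lambda,\mu,\nu)$ is the symmetric $SL_3$ fusion coefficient at level $k$ of the weights
$$a=(\lambda_1-\lambda_2,\lambda_2-\lambda_3),\quad b=(\mu_1-\mu_2,\mu_2-\mu_3),\quad c=(\nu_2-\nu_3,k-\nu_1+\nu_3),$$
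written in the basis $\chi_1,\chi_2$. Put $s_i=a_i+b_i+c_i$, $A_1=(2s_1+s_2)/3$ and $A_2=(s_1+2s_2)/3$. The $A_i$ are integers at integral points of $p_0+E$. By the formula of B\'egin, Mathieu and Walton \cite{BMW}, the fusion coefficient is $\max(0,g+1)$, where
\begin{align*}
g=\min(k,A_1,A_2)-\max\big(&a_1+a_2,\ b_1+b_2,\ c_1+c_2,\\
&A_1-\min(a_1,b_1,c_1),\ A_2-\min(a_2,b_2,c_2)\big).
\end{align*}
We have $g(p_*)=3$, and the partitions in $p_*$ satisfy $k>\lambda_1>\lambda_2>\lambda_3>0$. This gives the cone and the growth statement.

The map $p\mapsto(k,a,b,c)$ sends $E$ onto $\mathbb R^7$. This space is spanned by the nine vectors $e_{ij}$ that have $k=1$ and have $(a,b,c)$ given by the table
$$\begin{array}{ccc}
(0,0,0)&(\chi_1,\chi_1,\chi_1)&(\chi_2,\chi_2,\chi_2)\\
(\chi_1,\chi_2,0)&(0,\chi_1,\chi_2)&(\chi_2,0,\chi_1)\\
(\chi_2,\chi_1,0)&(0,\chi_2,\chi_1)&(\chi_1,0,\chi_2).
\end{array}$$
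Substitution gives $g(\sum n_{ij}e_{ij})=\sum_{i=1}^3\min_jn_{ij}$, and $p_*$ maps to $\sum e_{ij}$. The description of the Newton polytope follows.
\end{proof}

For an acyclic quiver $\Gamma$ and a dimension vector $\mathbf b$, let $\SI(\Gamma,\mathbf b)$ be the ring of semi-invariants, graded by weight. Let $\langle\cdot,\cdot\rangle$ now denote the Euler form. We use three known results.

\begin{enumerate}
\item[(A)] (Derksen-Weyman \cite{DW1}.) Let $\Gamma$ be the star quiver with three arms and let $\mathbf b$ increase as $1,\ldots,N$ along each arm towards the centre. Then $c(\Lambda)=\dim\SI(\Gamma,\mathbf b)_\tau$ for a weight $\tau$ that is linear in $\Lambda$.
\item[(B)] (Derksen-Weyman \cite[Theorem 3.20]{DW2}.) Suppose that a general representation of dimension $\mathbf b$ is $\tau$-semistable, and that its stable factors have the distinct dimension vectors $\mathbf b_i$, with multiplicities $m_i$. Then $\SI(\Gamma,\mathbf b)_{m\tau}\cong\bigotimes_i\Sym^{m_i}\SI(\Gamma,\mathbf b_i)_{m\tau}$.
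\item[(C)] (Paquette-Weyman \cite{PW}, with Skowro\'nski-Weyman \cite{SW}.) Let $\delta$ be a sincere isotropic Schur root of $\Gamma$. There is a subcategory $\mathcal R\subset\operatorname{rep}\Gamma$, generated by an exceptional sequence and equivalent to the representation category of a connected tame quiver of tubular type $(r_1,r_2,r_3)$, such that
$$\SI(\Gamma,\delta)\cong\mathbb C[x_{tj},y_1,\ldots,y_s]\Big/\Big(\sum_{t=1}^3\prod_{j=1}^{r_t}x_{tj}\Big).$$
The generators are determinantal semi-invariants, and so are homogeneous. Here $r_t\geq1$ and $\sum1/r_t>1$, and $\mathcal R$ has $r_1+r_2+r_3-1$ simple objects.
\end{enumerate}

\begin{lemma}\label{nine}
If $\Gamma$ is a star with three arms, then $r_1+r_2+r_3\leq10$ in {\upshape(C)}.
\end{lemma}

\begin{proof}
The dimension vectors of the simple objects of $\mathcal R$ are linearly independent real roots of $\Gamma$. They form a connected affine diagram, whose null root is an isotropic root of $\Gamma$. By \cite[Proposition 5.7]{Kac}, an element of the Weyl group moves this root to a multiple of the null root of an affine subdiagram $\Gamma_0\subset\Gamma$. This subdiagram has type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$.

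A root has connected support and coefficients of one sign. If it is orthogonal to the null root of $\Gamma_0$, its coefficients therefore vanish at the vertices outside $\Gamma_0$ that are adjacent to $\Gamma_0$. So it is either supported in $\Gamma_0$ or orthogonal to all of $\Gamma_0$. By connectedness, all the transported simple roots of $\mathcal R$ are supported in $\Gamma_0$. There are thus at most nine of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LR}]
Suppose that $\Lambda$ exists, and put $S=\SI(\Gamma,\mathbf b)$ as in (A). By Lemma \ref{quantumgrowth}, there are a weight $\tau_0$ and a linear map $\tau$ such that
\begin{equation}\label{growth}
\dim S_{\tau_0+m\tau(p)}=m\,g(p)+O(1)
\end{equation}
for all $p\in\mathcal C$ in a suitable lattice of full rank in $E$. We consider only such $p$.

\smallskip
\emph{Step 1: removing $\tau_0$.} The space $\bigoplus_{m\geq0}S_{\tau_0+m\tau(p)}$ is a finitely generated torsion-free module over the finitely generated domain $S(p)=\bigoplus_{m\geq0}S_{m\tau(p)}$. By \eqref{growth}, the ring $S(p)$ has Krull dimension two.

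Let $\rho$ be the dimension of the space of fractions $f/h$ with $f\in S_{\tau_0+m\tau(p)}$ and $0\neq h\in S_{m\tau(p)}$, over the field of degree zero fractions of $S(p)$. Neither this space nor this field depends on $p$. Indeed, given $p'\in\mathcal C$, we have $jp'-p\in\mathcal C$ for large $j$. Choose $0\neq h'\in S_{l\tau(jp'-p)}$ with $l>0$. Then $h^lh'^m$ is a multiple of $h$ that lies in $S(p')$. Thus, for sufficiently divisible $m$,
\begin{equation}\label{homogeneous}
\rho\dim S_{m\tau(p)}=m\,g(p)+O(1),
\end{equation}
with a constant $\rho>0$ independent of $p$.

\smallskip
\emph{Step 2: reduction to an isotropic root.} A general representation of dimension $\mathbf b$ is $\tau(p)$-semistable for every $p$. If $\mathbf b'$ is the dimension vector of one of its subrepresentations, the linear form $p\mapsto\tau(p)(\mathbf b')$ does not change sign on $\mathcal C$. It therefore vanishes everywhere or nowhere on this open cone. Consequently the $\mathbf b_i$ and $m_i$ in (B) are independent of $p$.

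The moduli space of stable representations of dimension $\mathbf b_i$ has dimension $1-\langle\mathbf b_i,\mathbf b_i\rangle$. By (B) and \eqref{homogeneous}, we get $\sum m_i(1-\langle\mathbf b_i,\mathbf b_i\rangle)=1$. So one of the $\mathbf b_i$ is an isotropic Schur root $\delta$, with multiplicity one, and the others are real. For sufficiently divisible $m$, it follows that
$$\dim S_{m\tau(p)}=\dim\SI(\Gamma,\delta)_{m\tau(p)}.$$

Replace $\Gamma$ by the support of $\delta$ and apply (C). The weight zero fractions of $\SI(\Gamma,\delta)$ form a field of transcendence degree one. Hence all linear relations among the weights of the generators follow from the equality of the weights of the three products $\prod_jx_{tj}$. These products span a two-dimensional space. So the weight space containing a monomial $\prod x_{tj}^{f_{tj}}\prod y_i^{h_i}$ has dimension $1+\sum_t\min_jf_{tj}$. The sum $\sum_t\min_jf_{tj}$ depends only on the weight, even for real exponents. Choosing the exponents linearly in $p$, we obtain linear forms $f_{tj}$ on $E$ with
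\begin{equation}\label{threeminima}
g(p)=\rho\sum_{t=1}^3\ \min_{1\leq j\leq r_t}f_{tj}(p)\qquad(p\in\mathcal C).
\end{equation}

\smallskip
\emph{Step 3: Newton polytopes.} By Lemma \ref{quantumgrowth} and \eqref{threeminima}, a product $\Pi_1\times\Pi_2\times\Pi_3$ of triangles is a Minkowski sum of three polytopes, of which the $t$-th has at most $r_t$ vertices.

A Minkowski summand is determined up to translation by the nonnegative factors by which it rescales the edges. These factors agree on the three sides of a triangular face and on opposite sides of a parallelogram face. So each summand is a translate of $\epsilon_1\Pi_1\times\epsilon_2\Pi_2\times\epsilon_3\Pi_3$ with $\epsilon_i\geq0$. The $t$-th summand therefore has $3^{k_t}$ vertices, where $k_1+k_2+k_3\geq3$.

If every $k_t$ is positive, then every $r_t$ is at least $3$, contrary to $\sum1/r_t>1$. Otherwise $r_1+r_2+r_3\geq9+3+1$, contrary to Lemma \ref{nine}.
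\end{proof}

\section{Acknowledgements}

The question studied here is prompted by the article of Leung and Li \cite{LL}. The argument of Lemma \ref{nottripod} is a conormal form of the tangent space method used in Schubert calculus by Belkale, Kumar, Purbhoo and Sottile. The measures $\nu_{C'}$ are those of Duistermaat and Heckman. The nine vectors in Lemma \ref{quantumgrowth} are the familiar elementary couplings of $SL_3$ fusion.

\begin{thebibliography}{99}

\bibitem{BMW} L. B\'egin, P. Mathieu and M. A. Walton, \emph{$\widehat{su}(3)_k$ fusion coefficients}, Modern Phys. Lett. A 7 (1992), 3255--3265.

\bibitem{Be} P. Belkale, \emph{Quantum generalization of the Horn conjecture}, J. Amer. Math. Soc. 21 (2008), 365--408.

\bibitem{BKT1} A. S. Buch, A. Kresch and H. Tamvakis, \emph{Gromov-Witten invariants on Grassmannians}, J. Amer. Math. Soc. 16 (2003), 901--915.

\bibitem{BKT2} A. S. Buch, A. Kresch and H. Tamvakis, \emph{Quantum Pieri rules for isotropic Grassmannians}, Invent. Math. 178 (2009), 345--405.

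\bibitem{BM} A. S. Buch and L. C. Mihalcea, \emph{Quantum $K$-theory of Grassmannians}, Duke Math. J. 156 (2011), 501--538.

\bibitem{CMP} P.-E. Chaput, L. Manivel and N. Perrin, \emph{Quantum cohomology of minuscule homogeneous spaces}, Transform. Groups 13 (2008), 47--89.

\bibitem{Cos} I. Coskun, \emph{The quantum cohomology of flag varieties and the periodicity of the Schubert structure constants}, Math. Ann. 346 (2010), 419--447.

\bibitem{DW1} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood-Richardson coefficients}, J. Amer. Math. Soc. 13 (2000), 467--479.

\bibitem{DW2} H. Derksen and J. Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier 61 (2011), 1061--1131.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{FW} W. Fulton and C. Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. 13 (2004), 641--661.

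\bibitem{HY} R. Hodges and H. Yin, \emph{The weight of three flags}, arXiv:2612.45309.

\bibitem{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{Lam} T. Lam, \emph{A combinatorial rule for Schubert multiplication}, arXiv:2612.22673.

\bibitem{LL} N. C. Leung and C. Li, \emph{Classical aspects of quantum cohomology of generalized flag varieties}, Int. Math. Res. Not. (2012), 3706--3722.

\bibitem{LM} C. Li and L. C. Mihalcea, \emph{$K$-theoretic Gromov-Witten invariants of lines in homogeneous spaces}, Int. Math. Res. Not. (2014), 4625--4664.

\bibitem{PW} C. Paquette and J. Weyman, \emph{Isotropic Schur roots}, Transform. Groups 23 (2018), 841--874.

\bibitem{SW} A. Skowro\'nski and J. Weyman, \emph{The algebras of semi-invariants of quivers}, Transform. Groups 5 (2000), 361--402.

\bibitem{ST} H. Spink and V. Tewari, \emph{A nonnegative formula for Schubert structure constants}, arXiv:2612.18835.

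\bibitem{Th} J. F. Thomsen, \emph{Irreducibility of $\overline M_{0,n}(G/P,\beta)$}, Internat. J. Math. 9 (1998), 367--376.

\bibitem{Wi} E. Witten, \emph{The Verlinde algebra and the cohomology of the Grassmannian}, in Geometry, topology, and physics, International Press, 1995, 357--422.

\bibitem{Wo} C. Woodward, \emph{On D. Peterson's comparison formula for Gromov-Witten invariants of $G/P$}, Proc. Amer. Math. Soc. 133 (2005), 1601--1609.

\end{thebibliography}

\end{document}
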